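\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\AW}{\mathcal{AW}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Gaussian AOT via Pythagoras' theorem]{Adapted optimal transport between Gaussian processes via Pythagoras' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adapted Wasserstein distance, bicausal coupling, Gaussian process, Doob martingale, Cholesky decomposition}

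\begin{document}

\begin{abstract}
We give a short proof of Gunasingam and Wong's formula for the adapted $2$-Wasserstein distance between non-degenerate Gaussian distributions. The formula and the set of optimal couplings follow from one application of Pythagoras' theorem to the martingale that forecasts the difference of the two processes.
\end{abstract}

\maketitle

\section{Introduction}
{\it Adapted optimal transport (AOT)} compares the laws of two stochastic processes through couplings in which neither process anticipates the other. The resulting distances control the values of dynamic problems, such as hedging and optimal stopping, for which the classical Wasserstein distance is too weak. Background can be found in \cite{BBBE20, BBLZ17, BBP26}, and the two definitions we need are given in Section \ref{sec:AOT}.

The Gaussian case is one of the few with a closed form. Gunasingam and Wong \cite{GW25} solved it by dynamic programming, and their result has been extended to multivariate processes with entropic regularization \cite{AHP24}, to filtered Gaussian processes \cite{ABGHP26, GW26} and to continuous time \cite{JL25}. The simplest earlier proof known to us is that of Jiang and Lim \cite[Section 1]{JL25}. They transfer the problem to the driving noises and use that, under a bicausal coupling, the two noises are independent at distinct times. The aim of this paper is to prove the formula directly from the definition of causality, with neither dynamic programming nor an analysis of how the noises can be coupled. The statement is as follows.

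\begin{theorem}[Theorem 1.1 of \cite{GW25}] \label{thm:main}
Suppose that $a, b \in \R^N$ and that $A, B$ are positive definite $N \times N$ matrices with Cholesky factors $L, M$. That is, $A = LL^{\top}$ and $B = MM^{\top}$, where $L$ and $M$ are lower triangular with positive diagonals. Then $\mu = \cN(a, A)$ and $\nu = \cN(b, B)$ satisfy
\begin{equation} \label{eqn:main}
\AW_2^2(\mu, \nu) = \|a - b\|^2 + \Tr(A) + \Tr(B) - 2 \sum_{t = 1}^N |(L^{\top} M)_{tt}|.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:Pythagoras}. The idea is to charge each part of the displacement $X - Y$ to the time at which it becomes {\it known}, rather than to the time at which it occurs. These parts are orthogonal, so the cost of any bicausal coupling of any two laws splits into $N$ terms (Lemma \ref{lem:Pythagoras}). For Gaussian laws the $t$-th term compares two random vectors, each confined to a line, and all that is left to choose is a sign. Remark \ref{rmk:comparison} compares this with the earlier proofs and credits the ingredients. Since the argument of \cite{JL25} is already short, the gain over it lies in the steps removed rather than in length. In Section \ref{sec:nonGaussian} we note that the proof applies unchanged to elliptical distributions. Section \ref{sec:examples} contains examples and Section \ref{sec:conclusion} concludes.

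\section{Adapted optimal transport} \label{sec:AOT}
Let $\mathcal{P}_2(\R^N)$ denote the Borel probability measures on $\R^N$ with finite second moment. We view $x \in \R^N$ as a path and write $x_{1:t} = (x_1, \ldots, x_t)$. The Euclidean norm and inner product are $\|\cdot\|$ and $\langle \cdot, \cdot \rangle$. A {\it coupling} of $\mu, \nu \in \mathcal{P}_2(\R^N)$ is a pair of random vectors $X \sim \mu$ and $Y \sim \nu$ on one probability space. Couplings with the same joint law are identified.

\begin{definition}[Bicausal coupling]
A coupling $(X, Y)$ is causal if
\begin{equation} \label{eqn:causal}
\bP(Y_{1:t} \in C \mid X) = \bP(Y_{1:t} \in C \mid X_{1:t})
\end{equation}
for every $1 \leq t \leq N$ and every Borel set $C \subset \R^t$. It is bicausal if $(Y, X)$ is causal as well.
\end{definition}

\begin{definition}[Adapted Wasserstein distance]
The squared distance $\AW_2^2(\mu, \nu)$ is the infimum of $\bE\|X - Y\|^2$ over all bicausal couplings $(X, Y)$ of $\mu$ and $\nu$.
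\end{definition}

\section{The Pythagorean identity} \label{sec:Pythagoras}
This section contains the whole proof of Theorem \ref{thm:main}, followed by a description of the optimal couplings. For a square integrable random vector $X$ in $\R^N$, define its {\it forecast revisions}
\[
\Delta_t X := \bE[X \mid X_{1:t}] - \bE[X \mid X_{1:(t-1)}], \quad 1 \leq t \leq N,
\]
where $\bE[X \mid X_{1:0}] = \bE X$. Thus $\Delta_t X \in \R^N$ is the change in the forecast of the entire path caused by observing $X_t$.

\begin{lemma}[Pythagorean identity] \label{lem:Pythagoras}
If $\mu, \nu \in \mathcal{P}_2(\R^N)$ have means $a, b$, then every bicausal coupling $(X, Y)$ of them satisfies
\begin{equation} \label{eqn:Pythagoras}
\bE\|X - Y\|^2 = \|a - b\|^2 + \sum_{t = 1}^N \bE\|\Delta_t X - \Delta_t Y\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\cF_t = \sigma(X_{1:t}, Y_{1:t})$, with $\cF_0$ trivial. Condition \eqref{eqn:causal} says that $X$ and $Y_{1:t}$ are conditionally independent given $X_{1:t}$. Hence $\bE[X \mid \cF_t] = \bE[X \mid X_{1:t}]$,\footnote{To check this standard fact, put $R = X - \bE[X \mid X_{1:t}]$. Conditioning first on $X$ and then on $X_{1:t}$ gives $\bE[R \, 1_D(X_{1:t}) 1_C(Y_{1:t})] = \bE[R \, 1_D(X_{1:t}) \bP(Y_{1:t} \in C \mid X_{1:t})] = 0$ for all Borel sets $C, D$. So $\bE[R \mid \cF_t] = 0$.} and likewise $\bE[Y \mid \cF_t] = \bE[Y \mid Y_{1:t}]$. So the martingale $\bE[X - Y \mid \cF_t]$, which runs from $a - b$ to $X - Y$, has increments $\Delta_t X - \Delta_t Y$. Martingale increments are centered and orthogonal in $L^2$, and \eqref{eqn:Pythagoras} follows.
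\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell_t$ and $m_t$ be the $t$-th columns of $L$ and $M$. Any $X \sim \mu$ can be written as $X = a + \sum_t \epsilon_t \ell_t$, where $\epsilon = L^{-1}(X - a) \sim \cN(0, I)$. As $L$ and $L^{-1}$ are lower triangular, $\sigma(X_{1:t}) = \sigma(\epsilon_{1:t})$. Therefore $\bE[X \mid X_{1:t}] = a + \sum_{s \leq t} \epsilon_s \ell_s$, that is, $\Delta_t X = \epsilon_t \ell_t$. In the same way $\Delta_t Y = \eta_t m_t$, where $\eta = M^{-1}(Y - b)$. For a bicausal coupling, \eqref{eqn:Pythagoras} now reads
\begin{equation} \label{eqn:cost}
\bE\|X - Y\|^2 = \|a - b\|^2 + \sum_{t = 1}^N \Big( \|\ell_t\|^2 + \|m_t\|^2 - 2 \langle \ell_t, m_t \rangle \, \bE[\epsilon_t \eta_t] \Big).
\end{equation}
Here $\sum_t \|\ell_t\|^2 = \Tr(A)$, $\sum_t \|m_t\|^2 = \Tr(B)$ and $\langle \ell_t, m_t \rangle = (L^{\top}M)_{tt}$. Since $|\bE[\epsilon_t \eta_t]| \leq 1$, the cost is at least the right side of \eqref{eqn:main}.

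To attain this bound, pick $\rho_t \in \{-1, 1\}$ with $\rho_t \langle \ell_t, m_t \rangle \geq 0$, and set $\eta_t = \rho_t \epsilon_t$ and $Y = b + M\eta \sim \nu$. Then $\sigma(Y_{1:t}) = \sigma(\epsilon_{1:t}) = \sigma(X_{1:t})$. The coupling is bicausal because, in either direction, both sides of \eqref{eqn:causal} equal the indicator of the event. As $\bE[\epsilon_t \eta_t] = \rho_t$, its cost \eqref{eqn:cost} is the right side of \eqref{eqn:main}.
\end{proof}

Equation \eqref{eqn:cost} also recovers \cite[Corollaries 4.4 and 4.6]{GW25}, together with the exact loss from using a suboptimal coupling. We keep the notation of the proof.

\begin{corollary}[Optimal couplings] \label{cor:optimal}
Every bicausal coupling of $\mu$ and $\nu$ satisfies
\begin{equation} \label{eqn:excess}
\bE\|X - Y\|^2 = \AW_2^2(\mu, \nu) + \sum_{t = 1}^N |(L^{\top}M)_{tt}| \, \bE[(\eta_t - \rho_t \epsilon_t)^2].
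\end{equation}
It is therefore optimal exactly when $\eta_t = \rho_t \epsilon_t$ a.s.\ for each $t$ with $(L^{\top}M)_{tt} \neq 0$. The optimizer is unique exactly when $L^{\top}M$ has no zero on its diagonal, and the Knothe-Rosenblatt coupling $\eta = \epsilon$ is optimal exactly when this diagonal is non-negative.
\end{corollary}
\begin{proof}
Substituting $\bE[(\eta_t - \rho_t \epsilon_t)^2] = 2 - 2\rho_t \bE[\epsilon_t \eta_t]$ and \eqref{eqn:main} turns \eqref{eqn:excess} into \eqref{eqn:cost}. The two optimality criteria follow. If no diagonal entry vanishes, optimality determines $Y$ as a function of $X$. If $(L^{\top}M)_{tt} = 0$, the two choices of $\rho_t$ give two different optimizers.
\end{proof}

\begin{remark}[Comparison with earlier proofs] \label{rmk:comparison}
\leavevmode
\begin{itemize}
\item[(i)] The proof in \cite{GW25} imports from \cite{BBLZ17} the dynamic programming principle and the description of bicausal couplings by kernels. It then needs a time consistency result, block inversions of the Cholesky factors, one-dimensional optimal transport and a backward induction. None of these is used above. The coupling $\eta_t = \rho_t \epsilon_t$ is taken from \cite[Section 3]{GW25}.
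\item[(ii)] Jiang and Lim \cite{JL25} reach \eqref{eqn:cost} in three steps. They identify the bicausal couplings of the processes with those of the noises. They invoke the independence of $\epsilon_s$ and $\eta_t$ for $s \neq t$ under each such coupling, which their introduction leaves to the reader. Finally they discard the off-diagonal terms of $\bE\langle L\epsilon, M\eta \rangle$. (For jointly Gaussian couplings the vanishing of these terms is \cite[Theorem 2.2]{AHP24}.) Lemma \ref{lem:Pythagoras} takes the place of all three steps and involves no noise and no matrix. Gaussianity is then needed only for one marginal at a time. The two proofs rest on the same cancellation between different times, and they share the relation $\sigma(X_{1:t}) = \sigma(\epsilon_{1:t})$ and the final choice of signs.
\item[(iii)] That causality preserves martingales is well known; see \cite{BY78} and \cite[Lemma 3.1]{BBBE20}. Our step is to apply this to the path-valued martingale $\bE[X \mid X_{1:t}]$, which exists whether or not $X$ is a martingale. That \eqref{eqn:main} is a sum over the columns of $L$ and $M$ was noted in \cite[Section 2.1]{GMWW26}, where it is deduced from the formula. Here the splitting comes first and the formula is its consequence.
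\end{itemize}
\end{remark}

\begin{remark}[Weighted costs]
Martingale increments are orthogonal for every inner product $x^{\top} W y$ with $W$ positive definite. The same proof thus shows that the optimal bicausal value of $\bE[(X - Y)^{\top} W (X - Y)]$ is
\[
(a - b)^{\top} W (a - b) + \Tr(WA) + \Tr(WB) - 2 \sum_{t = 1}^N |(L^{\top} W M)_{tt}|.
\]
For diagonal $W$ this is \cite[Remark 4.5(i)]{GW25}.
\end{remark}

\section{Non-Gaussian distributions} \label{sec:nonGaussian}
Following a suggestion of R\"uschendorf, \cite[Remark 4.5(ii)]{GW25} raises the case of elliptical distributions. The obstacle noted there is that their conditional covariances depend on the past. Our proof uses only conditional means, so this obstacle does not arise.

\begin{proposition}[Sign-symmetric noise] \label{prop:symmetric}
Let $\gamma \in \mathcal{P}_2(\R^N)$ have covariance matrix $I$ and be invariant under changing the sign of any coordinate. Theorem \ref{thm:main} and the identity \eqref{eqn:excess} remain true when $\mu$ and $\nu$ are the laws of $a + L\epsilon$ and $b + M\epsilon$ with $\epsilon \sim \gamma$.
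\end{proposition}
\begin{proof}
We used three properties of the noise: $\bE[\epsilon_t^2] = 1$, the vector $(\rho_t \epsilon_t)_t$ has the same law as $\epsilon$, and $\bE[\epsilon_s \mid \epsilon_{1:t}] = 0$ for $s > t \geq 0$. The first two are assumed. The third holds because $(\epsilon_{1:t}, \epsilon_s)$ and $(\epsilon_{1:t}, -\epsilon_s)$ have the same law.
\end{proof}

Taking $\gamma$ rotation invariant covers non-degenerate elliptical distributions with a common generator and finite variance. We include the proposition to show how little the proof needs, and claim no priority for it. A lower bound by the Gaussian value under a martingale difference condition was obtained in \cite{GW26}, and quadratic transport between elliptical distributions is the subject of \cite{AR26}.

\section{Examples} \label{sec:examples}
Throughout this section $N = 2$, $a = b = 0$ and
\[
L = \begin{bmatrix} 1 & 0 \\ \alpha & 1 \end{bmatrix}, \quad M = \begin{bmatrix} 1 & 0 \\ \beta & 1 \end{bmatrix}, \quad \alpha, \beta \in \R.
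\]

\begin{example} \label{eg:lines}
Since $\ell_2 = m_2$, the revisions at time $2$ can be matched at no cost. At time $1$ the forecasts move along $\ell_1 = (1, \alpha)^{\top}$ and $m_1 = (1, \beta)^{\top}$. Hence
\[
\AW_2^2(\mu, \nu) = \min_{\pm} \|\ell_1 \pm m_1\|^2 = \min\{ (\alpha - \beta)^2, \ 4 + (\alpha + \beta)^2 \}.
\]
Reversing the sign is profitable exactly when the angle between $\ell_1$ and $m_1$ is obtuse. For $\alpha = -\beta = 2$ we get $\AW_2(\mu, \nu) = 2$, in agreement with \cite[Example 6.2]{GW25}.
\end{example}

The next example confirms that the independence property of \cite{JL25} is absent from our argument, rather than implicit in it.

\begin{example}
Let $\gamma$ be uniform on the circle of radius $\sqrt{2}$ about the origin, so that Proposition \ref{prop:symmetric} applies. Under the optimal coupling $\eta_t = \rho_t \epsilon_t$ we have $\epsilon_1^2 + \eta_2^2 = 2$. Thus $\epsilon_1$ and $\eta_2$ are dependent, yet the proof of \eqref{eqn:main} goes through.
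\end{example}

Bicausality, the only property of the joint law that we used, is needed in both directions.

\begin{example}
Take Gaussian noise and $\alpha = -\beta = 1$, so that $\AW_2^2(\mu, \nu) = 4$ by Example \ref{eg:lines}. Let $\epsilon_1, \epsilon_2, \eta_1$ be independent standard Gaussians and put $\eta_2 = (\epsilon_1 + \epsilon_2)/\sqrt{2}$. Then $(X, Y) = (L\epsilon, M\eta)$ is a coupling of $\mu$ and $\nu$, and it is causal because $Y_1$ is independent of $X$. Its cost is $6 - 2\sqrt{2} < 4$.
\end{example}

\section{Conclusion} \label{sec:conclusion}
We have obtained the Gaussian formula from the orthogonality of forecast revisions and a choice of signs. Since Lemma \ref{lem:Pythagoras} holds for all $\mu, \nu \in \mathcal{P}_2(\R^N)$, it also gives the general bound
\[
\AW_2^2(\mu, \nu) \geq \|a - b\|^2 + \sum_{t = 1}^N \mathcal{W}_2^2\big( \mathrm{Law}(\Delta_t X), \mathrm{Law}(\Delta_t Y) \big),
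\]
where $X \sim \mu$, $Y \sim \nu$ and $\mathcal{W}_2$ is the classical $2$-Wasserstein distance. By contrast, the right side of \eqref{eqn:main} is not a lower bound for general laws with covariances $A$ and $B$ \cite{GW26}. It would be interesting to describe all pairs for which the displayed bound is an equality, and to see whether forecast revisions also shorten the continuous-time analysis in \cite{JL25}.

\end{document}
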